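\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{A Short Proof of the Rigidity of $J$-flat\\ Asymptotically Euclidean Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Avalos, Laurain and Marque proved that a Yamabe positive asymptotically Euclidean manifold with vanishing $J$-tensor is Euclidean space. We give a short proof under the same hypotheses. The equation $J=0$ is read as a linear system for the Schouten tensor, and an explicit two-form shows that the scalar curvature has no flux at infinity. One conformal change then finishes the argument. The decay of the metric is never improved, and neither harmonic coordinates nor a positive energy theorem are used.
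\end{abstract}

\section{Introduction}

This paper concerns a fourth order rigidity property of asymptotically Euclidean (AE) manifolds. Outside a compact set, such a manifold consists of finitely many ends, on each of which the metric tends to the Euclidean one (see Definition \ref{def:AE}). The second order model for the property is classical: by volume comparison, a Ricci-flat AE manifold is Euclidean space.

In the fourth order theory, scalar curvature is replaced by $Q$-curvature. On a Riemannian manifold $(M^n,g)$, $n\ge3$, denote the Schouten tensor and its trace by
\[
S\doteq\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}\,g\Big),\qquad \sigma\doteq\mathrm{tr}_gS=\frac{R_g}{2(n-1)}.
\]
With $\Delta\doteq\nabla^i\nabla_i$, the $Q$-curvature is
\begin{equation}\label{Q}
Q_g\doteq-\Delta\sigma-2|S|^2+\frac n2\sigma^2 .
\end{equation}
The counterpart of the Ricci tensor is $J_g\doteq-\frac12DQ_g^*(1)$, where $DQ^*_g$ is the formal adjoint of the linearisation of $Q$. It was introduced by Lin and Yuan \cite{LY}, and its trace is $Q_g$. Finally, the Yamabe invariant is
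\[
Y([g])\doteq\inf_{0\ne f\in C_0^\infty(M)}\ \|f\|_{L^{2n/(n-2)}}^{-2}\int_M\Big(\frac{4(n-1)}{n-2}|df|^2+R_gf^2\Big)dV_g .
\]
We give a new proof of the main theorem of Avalos, Laurain and Marque \cite{ALM}.

\begin{theorem}\label{main}
Suppose that $p>n\ge3$ and $\tau>0$. A smooth AE manifold $(M^n,g)$ of class $W^{3,p}_{-\tau}$ which satisfies $J_g=0$ and $Y([g])>0$ is isometric to Euclidean space.
\end{theorem}

The proof in \cite{ALM} has three parts. First, a bootstrap in harmonic coordinates improves the metric until four derivatives decay at a rate larger than $\frac{n-4}2$. This requires a study of weighted spaces under changes of chart. Next, following Herzlich \cite{Her} and Michel \cite{Mic}, a fourth order energy is expressed in terms of $J_g$, and so is seen to vanish. Last, the equality case of the positive energy theorem of Avalos, Laurain and Lira \cite{ALL} is applied.

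The threshold $\frac{n-4}2$ arises because the error terms in that argument are quadratic in $g-\delta$. We arrange the computation so that every error term contains a factor controlled by $S$. Then only $S$ has to decay quickly, and this follows from linear theory in the original charts.

\begin{theorem}\label{decay}
Suppose that $p>n\ge5$ and $\tau>0$, and that $(M^n,g)$ is a smooth AE manifold of class $W^{3,p}_{-\tau}$ with $J_g=0$. Then $S\in W^{2,p}_{-2-\beta}$ whenever $0<\beta<n-4$.
\end{theorem}

From this we deduce that the flux of $\nabla\sigma$ at infinity vanishes. We measure the flux with the cut-off functions $\chi_\rho$ of Section \ref{sec:AE}, which pass from $1$ to $0$ between the radii $\rho$ and $2\rho$.

\begin{theorem}\label{flux}
Suppose that $p>n\ge3$ and $\tau>0$, and that $(M^n,g)$ is a smooth AE manifold of class $W^{3,p}_{-\tau}$ with $J_g=0$. Then
\[
\lim_{\rho\to\infty}\int_M\sigma\,\Delta\chi_\rho\,dV_g=0 .
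\]
\end{theorem}

Theorem \ref{flux} replaces the energy identity of \cite{ALM}, and its proof consists of taking the divergence of one two-form. When $Y([g])>0$, the same limit computes a weighted $L^2$ norm of the Schouten tensor of a conformal metric, and Theorem \ref{main} follows.

Several ideas below come from earlier work. Estimating the scalar curvature before the full Ricci tensor is the order followed in \cite{ALM}. The use of a linear equation to obtain curvature decay before any decay of the metric is familiar from \cite{BKN,Chen}. The two-form is a superpotential, in the spirit of Deser and Tekin \cite{DT1,DT2}. Integrating the Paneitz equation for a scalar-flat conformal factor is the method of Humbert and Raulot \cite{HR} and Hang and Yang \cite{HY}, and it also underlies \cite{ALL}. Our contribution is to carry these steps out at an arbitrary rate $\tau>0$, which removes the need to improve the metric. No result of \cite{ALM} or \cite{ALL} is used.

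Section \ref{sec:AE} collects the linear analysis. Theorems \ref{decay} and \ref{flux} are proved in Sections \ref{sec:decay} and \ref{sec:flux}, and Theorem \ref{main} in Section \ref{sec:main}.

\section{Linear analysis on AE manifolds}\label{sec:AE}

Let $(M^n,g)$ be smooth, connected, complete and without boundary. Assume that the complement of a compact set is a finite disjoint union of ends, each with a fixed chart $x$ onto the exterior of a ball in $\R^n$. Let $r\ge1$ be a smooth function equal to $|x|$ far out in each end.

\begin{de}\label{def:AE}
A function $f\in W^{k,p}_{loc}$ belongs to $W^{k,p}_{-\gamma}$ if, in each end,
\[
\int|\partial^jf|^p\,r^{(\gamma+j)p-n}\,dx<\infty\qquad\text{for }0\le j\le k .
\]
We write $L^p_{-\gamma}\doteq W^{0,p}_{-\gamma}$, and treat tensors componentwise. The manifold is \emph{AE of class $W^{k,p}_{-\tau}$} if $g_{ij}-\delta_{ij}\in W^{k,p}_{-\tau}$ in each end.
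\end{de}

From now on, $(M,g)$ is AE of class $W^{3,p}_{-\tau}$ with $p>n\ge3$ and $\tau>0$. Norms, covariant derivatives and integrals refer to $g$ unless marked otherwise.

The spaces shrink as $\gamma$ grows, and multiplication by a function which is $O(r^{-s})$ maps $L^p_{-\gamma}$ into $L^p_{-\gamma-s}$. Since $p>n$, the weighted Sobolev inequality \cite[Theorem 1.2]{Bar} shows that $f\in W^{k,p}_{-\gamma}$ implies $\partial^jf=O(r^{-\gamma-j})$ for $j<k$. The coordinate formulas for the Christoffel symbols and the curvature therefore give
\begin{equation}\label{start}
\Gamma=O(r^{-1-\tau}),\qquad |\partial\Gamma|+|\Rm|=O(r^{-2-\tau}),\qquad S\in W^{1,p}_{-2-\tau}.
\end{equation}

Fix a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_\rho\doteq\chi(r/\rho)$. Then $d\chi_\rho=O(\rho^{-1})$ and $\Delta\chi_\rho=O(\rho^{-2})$. Both are supported in $\{\rho\le r\le2\rho\}$, which has volume $O(\rho^n)$.

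We need one standard fact about the scalar Laplacian \cite[Proposition 1]{Max}, valid for AE metrics of class $W^{2,p}_{-\tau}$.

\begin{prop}\label{fredholm}
If $0<\gamma<n-2$ and $V\in L^p_{-2-\tau}$, then $-\Delta+V:W^{2,p}_{-\gamma}\to L^p_{-\gamma-2}$ is Fredholm of index zero. If $V=0$, it is an isomorphism.
\end{prop}

\begin{lem}\label{gain}
Let $0<\gamma<n-2$. If $f\in C^\infty(M)$ tends to zero at infinity and $\Delta f\in L^p_{-\gamma-2}$, then $f\in W^{2,p}_{-\gamma}$.
\end{lem}

\begin{proof}
Choose $f_1\in W^{2,p}_{-\gamma}$ with $\Delta f_1=\Delta f$. The function $f-f_1$ is harmonic and tends to zero, so it vanishes by the maximum principle.
\end{proof}

The hypothesis $Y([g])>0$ enters only through the next lemma. It is well known \cite{CB,Max}, and we include the proof to keep track of the rate.

\begin{lem}\label{conf}
Assume that $Y([g])>0$ and that $\sigma\in L^p_{-2-\beta}$, where $0<\beta<n-2$. Then there is $w\in C^\infty(M)$ such that $e^{2w}g$ is scalar-flat, that is,
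\begin{equation}\label{w}
\Delta w+\tfrac{n-2}2|dw|^2=\sigma ,
\end{equation}
and such that $|w|+r|dw|=O(r^{-\beta})$.
\end{lem}

\begin{proof}
Put $V\doteq\frac{n-2}2\sigma$ and $L\doteq-\Delta+V$. Since $Y([g])>0$, there is $\lambda>0$ with
\begin{equation}\label{coercive}
\lambda\|f\|^2_{L^{2n/(n-2)}}\le\int_M|df|^2+Vf^2
\end{equation}
for all compactly supported Lipschitz functions $f$.

Suppose that $z\in W^{2,p}_{-\beta}$ and $Lz=0$. Then $z$ is smooth and $\Delta z=O(r^{-2-\tau}|z|)$. Each use of Lemma \ref{gain} raises the decay rate of $z$ by $\tau$, as long as that rate stays below $n-2$. Hence $z=O(r^{-\gamma})$ for some $\gamma>\frac{n-2}2$. For $f=\chi_\rho z$, the right side of \eqref{coercive} equals $\int_M z^2|d\chi_\rho|^2=O(\rho^{n-2-2\gamma})$. Letting $\rho\to\infty$ gives $z=0$.

By Proposition \ref{fredholm}, there is thus $v\in W^{2,p}_{-\beta}$ with $Lv=-V$. The function $u\doteq1+v$ is smooth, solves $Lu=0$ and tends to $1$. Its negative part $u_-$ has compact support, and testing $Lu=0$ against $u_-$ shows that the right side of \eqref{coercive} vanishes for $f=u_-$. So $u\ge0$, and $u>0$ by the strong maximum principle. Take $w\doteq\frac2{n-2}\log u$.
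\end{proof}

\section{Decay of the Schouten tensor, proof of Theorem \ref{decay}}\label{sec:decay}

Let $C_{ijk}\doteq\nabla_iS_{jk}-\nabla_jS_{ik}$ be the Cotton tensor. The contracted Bianchi identity reads $\nabla^iS_{ij}=\nabla_j\sigma$, or equivalently $g^{ik}C_{ijk}=0$. We write $\Rm*S$ for any tensor bounded by a dimensional constant times $|\Rm||S|$. This includes all quadratic expressions in $S$.

Lin and Yuan \cite{LY} computed, for every $n\ge3$,
\[
J_g=\frac1nQ_g\,g-\frac1{n-2}B-\frac{n-4}{4(n-1)(n-2)}T .
\]
Here $B_{jk}=\nabla^iC_{ijk}+\Rm*S$ is the Bach tensor, and $T=(n-2)\big(\nabla^2\sigma-\frac1n(\Delta\sigma)g\big)+\Rm*S$. If $J_g=0$, then $Q_g=\mathrm{tr}_gJ_g=0$, so \eqref{Q} and the last formula give
\begin{align}
\Delta\sigma&=\Rm*S,\label{E1}\\
\nabla^iC_{ijk}+c\,\nabla_j\nabla_k\sigma&=\Rm*S,\qquad c\doteq\frac{(n-2)(n-4)}{4(n-1)}.\label{E2}
\end{align}
Commuting derivatives, $\nabla^i\nabla_jS_{ik}=\nabla_j\nabla_k\sigma+\Rm*S$. Therefore \eqref{E2} can also be written as
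\begin{equation}\label{E3}
\Delta S=(1-c)\nabla^2\sigma+\Rm*S .
\end{equation}
We regard \eqref{E1} and \eqref{E3} as a linear triangular system for $(\sigma,S)$, in which $\Rm$ is a fixed coefficient of size $O(r^{-2-\tau})$.

\begin{proof}[Proof of Theorem \ref{decay}]
Suppose that $S\in W^{1,p}_{-\gamma}$. We claim that $S\in W^{2,p}_{-\gamma'}$ whenever $0<\gamma'\le\gamma+\tau$ and $\gamma'<n-2$. Starting from $\gamma=2+\tau$, finitely many uses of the claim prove the theorem.

By \eqref{start}, $\Rm*S\in L^p_{-\gamma'-2}$. So \eqref{E1} and Lemma \ref{gain} give $\sigma\in W^{2,p}_{-\gamma'}$, and then \eqref{E3} gives $\Delta S\in L^p_{-\gamma'-2}$. In an end chart, \eqref{start} shows that the scalar Laplacian of the component $S_{jk}$ satisfies
\[
\Delta(S_{jk})=(\Delta S)_{jk}+O\big(r^{-1-\tau}|\partial S|+r^{-2-\tau}|S|\big)\in L^p_{-\gamma'-2}.
\]
Let $\eta$ be a smooth function supported in this end and equal to $1$ near its infinity. Lemma \ref{gain} applies to $\eta S_{jk}$, and the claim follows.
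\end{proof}

\section{The flux of the scalar curvature, proof of Theorem \ref{flux}}\label{sec:flux}

\begin{proof}[Proof of Theorem \ref{flux}]
By \eqref{start} the integral is $O(\rho^{n-4-\tau})$, which settles $n=3,4$. Let $n\ge5$, so that $c\ne0$, and choose $\beta>0$ with $n-4-\tau<\beta<n-4$. By Theorem \ref{decay},
\[
|S|+r|\nabla S|=O(r^{-2-\beta}).
\]
On the ends, let $X\doteq x^i\partial_i$. Then $|X|=O(r)$ and, by \eqref{start}, $\nabla_iX_k=g_{ik}+O(r^{-\tau})$. Consider the two-form
\[
\omega_{ij}\doteq C_{ijk}X^k+c\,\big(X_i\nabla_j\sigma-X_j\nabla_i\sigma\big).
\]
The product rule gives
\[
\nabla^i\omega_{ij}=X^k\big(\nabla^iC_{ijk}+c\nabla_j\nabla_k\sigma-c(\Delta\sigma)g_{jk}\big)+g^{ik}C_{ijk}+c(n-1)\nabla_j\sigma+O(r^{-\tau}|\nabla S|).
\]
The bracket is $\Rm*S$ by \eqref{E1} and \eqref{E2}, and $g^{ik}C_{ijk}=0$. Hence
\begin{equation}\label{div}
\nabla^i\omega_{ij}=c(n-1)\nabla_j\sigma+O(r^{-3-\beta-\tau}).
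\end{equation}
For large $\rho$, the field $\nabla\chi_\rho$ has compact support in the ends. Since $\omega$ is skew and a Hessian is symmetric,
\[
\int_M\nabla^i\omega_{ij}\,\nabla^j\chi_\rho=-\int_M\omega_{ij}\,\nabla^i\nabla^j\chi_\rho=0 .
\]
Inserting \eqref{div}, we obtain
\[
\int_M\sigma\,\Delta\chi_\rho=-\int_M\langle d\sigma,d\chi_\rho\rangle=O(\rho^{n-4-\beta-\tau}),
\]
which tends to zero by the choice of $\beta$.
\end{proof}

\section{From zero flux to flatness, proof of Theorem \ref{main}}\label{sec:main}

We first recall the conformal transformation law of $Q$ in a form which covers all dimensions. Set
\[
a\doteq\frac{n-4}2,\qquad F(t)\doteq\int_0^te^{as}\,ds,\qquad A\doteq4S-(n-2)\sigma g .
\]
For any metric $g$ and any smooth function $w$, with $\psi\doteq F(w)$,
\begin{equation}\label{paneitz}
e^{\frac{n+4}2w}\,Q_{e^{2w}g}=e^{aw}Q_g+\Delta^2\psi+\nabla^i(A_{ij}\nabla^j\psi).
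\end{equation}
Indeed, the Paneitz operator is $P_g=\Delta^2+\nabla^iA_{ij}\nabla^j+aQ_g$. For $n\ne4$ we have $e^{aw}=1+a\psi$, and \eqref{paneitz} is the usual law $P_g(e^{aw})=a\,e^{\frac{n+4}2w}Q_{e^{2w}g}$ divided by $a$. For $n=4$ it is the usual law $P_gw+Q_g=e^{4w}Q_{e^{2w}g}$. See \cite[Sections 1 and 5]{HY}.

\begin{proof}[Proof of Theorem \ref{main}]
If $n=3,4$, put $\beta\doteq\min\{\tau,\frac12\}$. If $n\ge5$, fix $\beta$ with $\frac{n-4}2<\beta<n-4$. By \eqref{start} in the first case and Theorem \ref{decay} in the second,
\[
S\in W^{1,p}_{-2-\beta},\qquad 0<\beta<n-2,\qquad 2\beta>n-4 .
\]
In particular $S=O(r^{-2-\beta})$. Let $w$ be given by Lemma \ref{conf}, and let $\tilde S$ be the Schouten tensor of $\tilde g\doteq e^{2w}g$.

\medskip
\emph{Step 1: $\tilde g$ is Ricci-flat.} Since $\tilde g$ is scalar-flat, \eqref{Q} gives $Q_{\tilde g}=-2|\tilde S|^2_{\tilde g}$. By \eqref{w} and the decay of $w$, the function $\psi=F(w)$ satisfies
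\[
\Delta\psi=e^{aw}\big(\sigma-|dw|^2\big)=\sigma+O(r^{-2-2\beta}),\qquad A_{ij}\nabla^j\psi=O(r^{-3-2\beta}).
\]
Multiply \eqref{paneitz} by $-\chi_\rho$, use $Q_g=0$ and integrate by parts:
\begin{align*}
2\int_M\chi_\rho\,e^{\frac{n+4}2w}|\tilde S|^2_{\tilde g}
&=-\int_M\Delta\psi\,\Delta\chi_\rho+\int_MA(\nabla\psi,\nabla\chi_\rho)\\
&=-\int_M\sigma\,\Delta\chi_\rho+O(\rho^{n-4-2\beta}).
\end{align*}
The right side tends to zero by Theorem \ref{flux}. Hence $\tilde S=0$, that is, $\mathrm{Ric}_{\tilde g}=0$.

\medskip
\emph{Step 2: $\tilde g$ is Euclidean.} The metric $\tilde g$ is complete because $w$ is bounded, and $\tilde g_{ij}\to\delta_{ij}$ in each end. Fix a point $o\in M$, an end and $\varepsilon>0$. For some $\rho_0$ and all large $s$, the $\tilde g$-ball $B_s(o)$ contains the region $\rho_0\le|x|\le(1-\varepsilon)s$ of that end. Since $\varepsilon$ is arbitrary, it follows that
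\[
\liminf_{s\to\infty}\frac{\mathrm{vol}_{\tilde g}B_s(o)}{\mathrm{vol}_\delta B_s(0)}\ge1 .
\]
By the Bishop--Gromov theorem, this ratio is non-increasing in $s$ and at most $1$, and it is identically $1$ only for Euclidean space. So we may identify $(M,\tilde g)$ with $(\R^n,\delta)$.

\medskip
\emph{Step 3: $g=\tilde g$.} We now have $g=e^{-2w}\delta$ and $Q_g=0$. Formula \eqref{paneitz}, applied to the metric $\delta$ and the function $-w$, gives $\Delta_\delta^2F(-w)=0$. A bounded biharmonic function on $\R^n$ is constant, since its Fourier transform is supported at the origin and it is therefore a polynomial. As $F$ is injective and $w\to0$ at infinity, $w=0$.
\end{proof}

\begin{remark}
Theorem \ref{main} remains true if one only assumes $\partial^j(g-\delta)=O(r^{-\tau-j})$ for $j\le2$. After decreasing $\tau$, such a metric is of class $W^{2,p}_{-\tau}$ with $\tau<1$, and $S\in L^p_{-2-\tau}$. Third derivatives of $g$ were needed above only to start the iteration in Section \ref{sec:decay}, where $n\ge5$. In that case \eqref{E1} and Lemma \ref{gain} give $\sigma\in W^{2,p}_{-2-\tau}$, and so $\Delta S\in L^p_{-4-\tau}$ by \eqref{E3}. Interior $L^p$ estimates on dyadic annuli, rescaled to unit size, then give $S\in W^{2,p}_{-2-\tau}$, and the rest of the proof is unchanged.
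\end{remark}

\end{document}
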